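\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{{\rm e}}
\renewcommand{\S}{{\mathcal S}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\title{A short proof of the density bounds for product-free sets in $\Z/n\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11B05, 11B75}

\begin{abstract}
A set of residues modulo $n$ is product-free if it contains no product of two
of its members. Kurlberg, Lagarias and Pomerance determined, up to a constant
factor, how close to $1$ the density of such a set can be. Their upper bound
uses linear programming duality, a change of modulus and the Sathe--Selberg
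theorem. We obtain it from a union bound for one random triple $a,b,ab$.
We also give a short proof of the matching lower bound.
\end{abstract}

\maketitle

\section{Introduction}

A subset of a finite abelian group with no solution to $a+b=c$ is disjoint
from one of its own translates, so it fills at most half of the group.
The corresponding question for multiplication modulo $n$ has a very different
answer, because multiplication by a residue need not be injective.

Call $\S\subset\Z/n\Z$ {\em product-free} if $ab\notin\S$ for all $a,b\in\S$,
equal or not, and write $D(n)$ for the largest value of $|\S|/n$ among such
sets. Pomerance and Schinzel \cite{PS} proved that $D(n)<\frac12$ unless $n$ is
divisible by the squares of six different primes. Kurlberg, Lagarias and
Pomerance \cite{KLP1} then found that $D(n)$ nevertheless comes arbitrarily
close to $1$, and in \cite{KLP2} they determined the rate. With
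$$
\delta=1-\tfrac12\e\log2=0.0579\ldots,
$$
the main theorem of \cite{KLP2} reads as follows.

\begin{theorem}\label{thm-upper}
For some absolute constant $c>0$, every integer $n\ge20$ satisfies
$$
D(n)<1-\frac{c}{(\log\log n)^{\delta}\sqrt{\log\log\log n}}.
$$
\end{theorem}

\noindent
The same paper shows that only the constant can be improved.

\begin{theorem}\label{thm-lower}
For some absolute constant $C>0$, infinitely many integers $n$ satisfy
$$
D(n)>1-\frac{C}{(\log\log n)^{\delta}\sqrt{\log\log\log n}}.
$$
\end{theorem}

The purpose of this note is to give a short proof of Theorem~\ref{thm-upper}.
The argument in \cite{KLP2}, which is the only earlier one we know, sorts
residues by their greatest common divisor with the modulus and sets up a linear
program for the proportion of each class that lies in $\S$. It replaces $n$ by
a large multiple in order to compare the objective function with the density,
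constructs a feasible point of the dual program, and evaluates that point by the
Sathe--Selberg theorem.

Here is an outline of our proof, which stays in $\Z/n\Z$. Multiply a random
unit by $k$ random prime factors of $n$, chosen independently with probability
proportional to $1/p$. If $a$ and $b$ are independent residues made in this way,
then $ab$ is made in exactly the same way with $2k$ primes. Unique factorization
shows that none of $a,b,ab$ is likely to fall in a given small set. Since one of
them always falls in the complement of $\S$, that complement cannot be small.

Several ideas are borrowed. The use of the two levels $k$ and $2k$, the choice
of $k$, and the reciprocal weights all come from the dual solution in
\cite{KLP2}, and our union bound plays the part of weak duality there.
What shortens the proof is to draw the primes independently and to bound the
resulting distribution directly modulo $n$. Averaging over random forbidden
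configurations is Kleitman's method \cite{Kl} for families containing no two
disjoint sets and their union; see also \cite[Section 2]{FK}. Bounding a
reciprocal sum by adding densities of sets of multiples, as in
Lemma~\ref{lem-spread}, goes back to Erd\H os's work on primitive sets \cite{Er},
a subject in which random divisibility chains have recently led to short
proofs \cite{ABL}.

Sections \ref{sec-prelim} and \ref{sec-upper} contain the whole proof of
Theorem~\ref{thm-upper}. Section~\ref{sec-lower} proves
Theorem~\ref{thm-lower}, using the construction of \cite{KLP1} with a shorter
estimate of its density.\medskip

\paragraph{\bf Notation.}
The letter $p$, with or without a subscript, stands for a prime. Euler's
function is $\varphi$, and $\Omega$ counts prime factors with multiplicity.
All constants implied by $O$, $\ll$, $\gg$ and $\asymp$ are absolute.
Throughout, $n\ge2$ and
$$
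s=s(n)=\sum_{p\mid n}\frac1p.
$$
We quote only two results: Stirling's estimate $j!\asymp\sqrt{j+1}\,(j/\e)^j$
for $j\ge0$ (with $0^0=1$), and Mertens' estimate
$\sum_{p\le x}1/p=\log\log x+O(1)$ for $x\ge2$ \cite[Theorem 427]{HW}.

\section{Preliminaries: Random Residues}\label{sec-prelim}

We record two familiar facts about $s$:
\begin{equation}\label{eq-s}
\frac{\varphi(n)}{n}\asymp\e^{-s},
\qquad\text{and}\qquad
s\le\log\log\log n+O(1)\quad\text{for }n\ge20.
\end{equation}
The first holds because $\log(1-1/p)=-1/p+O(1/p^2)$. For the second, apply
Mertens' estimate to the primes $p\le\log n$. The other prime factors of $n$
number at most $\log n/\log2$, so they contribute at most $1/\log 2$ to $s$.

For an integer $j\ge0$, define the random residue
$$
\xi_j=up_1\cdots p_j\in\Z/n\Z,
$$
where $u,p_1,\dots,p_j$ are independent, $u$ is uniform on $(\Z/n\Z)^*$, and
each $p_i$ takes the value $p$ with probability $1/(sp)$ for every $p\mid n$.

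\begin{lemma}\label{lem-spread}
For every $\T\subset\Z/n\Z$ and every $j\ge0$,
$$
\Pr(\xi_j\in\T)\le\frac{j!}{s^j}\cdot\frac{|\T|}{\varphi(n)}.
$$
\end{lemma}

\begin{proof}
An outcome $(u,p_1,\dots,p_j)$ has probability $1/(\varphi(n)s^jm)$, where
$m=p_1\cdots p_j$. Attach to it the arithmetic progression
$$
\{mr:\ r\ge1,\ r\equiv u\ (\mathrm{mod}\ n)\},
$$
which has asymptotic density $1/(mn)$ and lies in the residue class $um$
modulo $n$. Every prime factor of $m$ divides $n$, while $r$ is coprime to $n$.
So the integer $mr$ determines $m$ and $r$, and hence determines the outcome up
to the order of $p_1,\dots,p_j$. Thus no integer lies in the progressions of
more than $j!$ outcomes. Adding densities over the finitely many outcomes with
$um\in\T$ gives
$$
\sum_{\substack{(u,p_1,\dots,p_j)\\ um\in\T}}\frac1{mn}\le j!\,\frac{|\T|}{n}.
$$
Now multiply by $n/(\varphi(n)s^j)$.
\end{proof}

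\section{Proof of Theorem~\ref{thm-upper}}\label{sec-upper}

Let $\T$ be the complement of a largest product-free set in $\Z/n\Z$, let
$k\ge0$ be an integer, and let $a,b$ be independent copies of $\xi_k$.
A product of two independent uniform units is a uniform unit, so $ab$ has the
distribution of $\xi_{2k}$. At least one of $a,b,ab$ always lies in $\T$.
Hence, by Lemma~\ref{lem-spread},
\begin{equation}\label{eq-union}
1\le\Pr(a\in\T)+\Pr(b\in\T)+\Pr(ab\in\T)
\le\left(\frac{2\cdot k!}{s^k}+\frac{(2k)!}{s^{2k}}\right)\frac{|\T|}{\varphi(n)}.
\end{equation}
We take
\begin{equation}\label{eq-k}
k=\left\lfloor\frac{\e s}{4}\right\rfloor,
\qquad\text{so that}\qquad 4^k\asymp\e^{(1-\delta)s}.
\end{equation}
Since $k/(\e s)\le\frac14$ and $k\le s$, Stirling's estimate gives
$$
\frac{2\cdot k!}{s^k}+\frac{(2k)!}{s^{2k}}
\ll\sqrt{k+1}\left(\Big(\frac{k}{\e s}\Big)^k+\Big(\frac{2k}{\e s}\Big)^{2k}\right)
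\le\frac{2\sqrt{s+1}}{4^k}.
$$
Inserting this in \eqref{eq-union} and using \eqref{eq-s} and \eqref{eq-k},
we find that
\begin{equation}\label{eq-main}
1-D(n)=\frac{|\T|}{n}\gg\frac{\varphi(n)}{n}\cdot\frac{4^k}{\sqrt{s+1}}
\gg\frac{1}{\e^{\delta s}\sqrt{s+1}}.
\end{equation}
Finally, let $n\ge20$. As $\log\log\log20>0$, the second part of \eqref{eq-s}
gives $s+1\ll\log\log\log n$, and it also gives
$\e^{\delta s}\ll(\log\log n)^\delta$. Theorem~\ref{thm-upper} follows.\qed

\begin{remark}
The choice \eqref{eq-k} balances the two terms in \eqref{eq-union}:
by Stirling's estimate, their ratio has order $(4k/(\e s))^k$.
This accounts for the exponent $\delta$.
\end{remark}

\section{Proof of Theorem~\ref{thm-lower}}\label{sec-lower}

We show that \eqref{eq-main} is sharp whenever the primes in $n$ occur to high
enough powers. Let $W_j$ be the sum of $1/d$ over the positive integers $d$ with
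$\Omega(d)=j$ whose prime factors all divide $n$. Thus
\begin{equation}\label{eq-euler}
\sum_{j\ge0}W_jz^j=\prod_{p\mid n}\Big(1-\frac zp\Big)^{-1}\qquad(|z|<2).
\end{equation}
The tails of $\sum W_j$ are bounded in \cite{KLP1} by Rankin's trick. The
standard device of splitting off the factor $\e^{sz}$ from \eqref{eq-euler}
saves the extra $\sqrt s$ that we need, for all $j$ at once.

\begin{lemma}\label{lem-W}
If $s\ge2$ and $\frac12\le z\le\frac32$, then $W_jz^j\ll\e^{sz}/\sqrt s$ for
all $j\ge0$.
\end{lemma}

\begin{proof}
The product in \eqref{eq-euler} equals $\e^{sz}G(z)$, where
$$
G(z)=\exp\Bigg(\sum_{p\mid n}\sum_{\nu\ge2}\frac{z^\nu}{\nu p^\nu}\Bigg)
=\sum_{i\ge0}g_iz^i.
$$
Here every $g_i$ is nonnegative, and $G(\frac32)\le\exp(\sum_p9/p^2)\ll1$.
Put $t=sz\ge1$. Comparing coefficients, we get
$$
W_jz^j=\sum_{i=0}^jg_iz^i\,\frac{t^{j-i}}{(j-i)!}
\le G(\tfrac32)\max_{\ell\ge0}\frac{t^\ell}{\ell!}.
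$$
The maximum is attained at $\ell=\lfloor t\rfloor$. For this $\ell$, Stirling's
estimate and the inequality $\e y\le\e^y$ give
$t^\ell/\ell!\ll(\e t/\ell)^\ell/\sqrt t\le\e^t/\sqrt t\ll\e^{sz}/\sqrt s$.
\end{proof}

\begin{prop}\label{prop-sharp}
Suppose that $s\ge2$, and that $p^{2k}\mid n$ for every $p\mid n$, where
$k=\lfloor\e s/4\rfloor$. Then
$$
1-D(n)\ll\frac1{\e^{\delta s}\sqrt s}.
$$
\end{prop}

\begin{proof}
Following \cite{KLP1}, take
$$
\S=\{a\in\Z/n\Z:\ k\le\Omega(\gcd(a,n))<2k\}.
$$
If $a,b\in\S$, then $\gcd(a,n)\gcd(b,n)$ has a divisor $m$ with
$\Omega(m)=2k$. This $m$ divides $n$ by hypothesis, and so it divides
$\gcd(ab,n)$. Hence $ab\notin\S$, and $\S$ is product-free.

If $d$ is counted in $W_j$ with $j<2k$, then $d\mid n$, and $n/d$ has the same
prime factors as $n$. The number of residues $a$ with $\gcd(a,n)=d$ is therefore
$\varphi(n/d)=\varphi(n)/d$, and so $|\S|=\varphi(n)\sum_{k\le j<2k}W_j$.
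Also $n=\varphi(n)\sum_{j\ge0}W_j$, by \eqref{eq-euler} at $z=1$. Consequently
$$
1-D(n)\le\frac{\varphi(n)}{n}\Bigg(\sum_{j<k}W_j+\sum_{j\ge2k}W_j\Bigg).
$$
Apply Lemma~\ref{lem-W} with $z=\e/4<1$ in the first sum and with $z=\e/2>1$ in
the second. Summing the two geometric series and using $\e s/4<k+1$, we obtain
$$
\sum_{j<k}W_j+\sum_{j\ge2k}W_j
\ll\Big(\frac4\e\Big)^{k}\frac{\e^{\e s/4}}{\sqrt s}
+\Big(\frac2\e\Big)^{2k}\frac{\e^{\e s/2}}{\sqrt s}
\ll\frac{4^k}{\sqrt s}.
$$
The proposition now follows from \eqref{eq-s} and \eqref{eq-k}.
\end{proof}

To deduce Theorem~\ref{thm-lower}, let $x$ be large and put
$$
s=\sum_{p\le x}\frac1p,\qquad
k=\left\lfloor\frac{\e s}4\right\rfloor,\qquad
n=\prod_{p\le x}p^{2k}.
$$
Then $s(n)=s\ge2$, so Proposition~\ref{prop-sharp} applies. By Mertens' estimate,
$\log n\le2kx\log x\le x^2$, whence
$\log\log\log n\le\log\log x+\log2=s+O(1)$. Thus
$$
\e^{\delta s}\sqrt s\gg(\log\log n)^\delta\sqrt{\log\log\log n}.
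$$
Since $n\to\infty$ with $x$, this proves Theorem~\ref{thm-lower}.\qed

\end{document}
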